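\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\1}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\myproof}{\par\noindent{\bf Proof. }}
\newcommand{\myendpf}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The probability of secure connectivity for the Eschenauer-Gligor scheme under an ON/OFF channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a sensor network that uses the key distribution scheme of Eschenauer and Gligor over independent on/off channels. Known results give the limit of the probability $Q_n$ that the network is connected, and their one-laws need a key pool at least linear in the number $n$ of nodes. We determine $\log Q_n$ up to a factor $1+o(1)$ for all pool sizes, all channel probabilities and all ring sizes $K\ge2$. If the mean degree diverges, then $-\log Q_n$ is asymptotic to the expected number of isolated nodes plus an explicit term due to identical key rings. This one formula contains the zero-one law without side conditions, the critical window, the rate in the zero-law, and the exact asymptotics of the failure probability in the one-law. If the mean degree has a positive finite limit, we compute the exponential rate of $Q_n$. It can differ from the Erd\H{o}s-R\'enyi rate.
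\end{abstract}

\section{Introduction}

\subsection{Wireless sensor networks and security}

In the scheme of Eschenauer and Gligor \cite{EG}, or EG scheme, every sensor is loaded with a random ring of $K$ keys from a pool of $P$ keys. A secure link needs both a shared key and a working channel. Ya\u{g}an \cite{Yagan} studied the model in which each channel works independently with probability $\alpha$, and asked how the parameters must be chosen for the network to be connected.

A zero-one law locates the transition, but it does not say how reliable a given design is. A designer who can tolerate a failure probability of $n^{-3}$, say, needs to know that probability with small \emph{relative} error. In this paper we obtain such estimates, together with the rate at which connectivity becomes unlikely on the other side of the transition.

\subsection{Relevant work}

Let $p$ be the probability of a secure link between two given nodes. Connectivity under full visibility ($\alpha=1$) was studied in \cite{BG,Ryb,YM}, and Rybarczyk \cite{Ryb} found its limiting probability. For on/off channels, the main theorem of \cite{Yagan} assumes $K\ge2$ and $p\sim c\log n/n$. It gives the zero-law for $c<1$ if $\alpha\log n$ has a limit, and the one-law for $c>1$ if $P=\Omega(n)$. Zhao, Ya\u{g}an and Gligor sharpened the scaling and treated $k$-connectivity \cite{ZYG1}, and then found the limit inside the critical window \cite{ZYG2}. Their one-law and their limit both assume $P=\Omega(n)$ and $K=o(P)$. See also \cite{MY} for isolated nodes and \cite{Zhao} for the $q$-composite scheme. All of these theorems concern the limit of the probability.

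Much more is known for Erd\H{o}s-R\'enyi (ER) graphs. For fixed $p$, Gilbert \cite{Gilbert} showed that the probability of disconnection is asymptotic to $n(1-p)^{n-1}$. For $p=1-e^{-t}$ with $nt$ bounded away from zero, Stepanov \cite{Stepanov} showed that the probability of connectivity is asymptotic to
\[
\Big(1-\frac{nt}{e^{nt}-1}\Big)(1-e^{-nt})^n .
\]
The exponential rate for sparse graphs with finitely many vertex types is found in \cite{AKLP}.

\subsection{Contributions}

We find the first-order asymptotics of the logarithm of the probability of connectivity over the whole parameter range. The only assumption is $K\ge2$, and it cannot be dropped. The main theorem of \cite{Yagan} and the connectivity ($k=1$) statements of \cite{ZYG1,ZYG2} follow without their side conditions. We also show that the ER approximation can fail at both ends of the range. In dense networks a group of nodes with one common ring may be the most likely cause of failure. At bounded mean degree, the clustering around keys can change the exponential rate.

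Several ideas are borrowed. Counting components through spanning trees is classical and is used in \cite{Yagan}. So is the device of viewing a connected graph as the giant component of a larger one; see \cite{CMS,AKLP,AV}, and \cite{BDH} for prescribed degrees. The description of a percolated intersection graph by a bipartite configuration model appears in \cite{HKV}. Our estimates are uniform in the parameters because they rest on one simple fact: a key ring contains independent smaller rings.

\subsection{Notation and convention}

Limits are taken as $n\to\infty$, and whp means with probability tending to one. We put $[m]=\{1,\dots,m\}$ and $0^0=1$. In the proofs $c$ and $C$ are positive constants, and $o_\delta(1)$ is a quantity that vanishes when first $n\to\infty$ and then $\delta\downarrow0$. We usually drop the index $n$ from parameters. A limit holds once every subsequence has a further subsequence along which it holds, so we pass to subsequences freely.

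\subsection{Structure of the paper}

Section \ref{sec:model} defines the model. The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:num}. Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:A} is proved in Sections \ref{sec:outline}--\ref{sec:dense}, and Theorem \ref{thm:B} in Sections \ref{sec:B} and \ref{sec:C}.

\section{The model}\label{sec:model}

Let $1\le K\le P$ and $\alpha\in(0,1]$. The rings $X_1,X_2,\dots$ are independent uniform $K$-subsets of $[P]$. Each pair of nodes has a channel that is on with probability $\alpha$, independently of everything else. Nodes $i$ and $j$ are adjacent if $X_i\cap X_j\ne\emptyset$ and their channel is on. The graph on $[m]$ is the graph $\mathbb{K}\cap\mathbb{G}(m;K,P,\alpha)$ of \cite{Yagan}, and we call it $G_m$. We write $\mathbb{G}(m;\alpha)$ for the ER graph. Put
\[
M=\binom PK,\qquad q=\frac1M\binom{P-K}{K},\qquad \beta=1-q,\qquad p=\alpha\beta,\qquad \eps=1-\alpha .
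\]

A \emph{scaling} is a sequence $(K_n,P_n,\alpha_n)$. As in \cite{Yagan}, it is \emph{admissible} if $K_n\ge2$ for all large $n$. Under a scaling, $G_m$ uses the $n$th parameters even when $m\neq n$. We set
\[
Q_n=\bP{G_n\text{ is connected}},\qquad d=np .
\]

\section{Main results}\label{sec:main}

\subsection{Diverging mean degree}

Define
\begin{equation}\label{eq:lt}
\lambda_n=n(1-p)^{n-1},\qquad
\tau_n=\chi\Big(M\big(q+\tfrac1M\big)^n-Mq^n-nq^{n-1}\Big)=\chi\sum_{r=2}^n\binom nrM^{1-r}q^{n-r},
\end{equation}
where $\chi=1$ if $P>2K$, $\chi=\frac12$ if $P=2K$, and $\chi=0$ if $P<2K$. Here $\lambda_n$ is the expected number of isolated nodes. The sum in $\tau_n$ counts groups of nodes that have one common ring and share no key with any other node. When $P=2K$ such groups come in complementary pairs.

\begin{theorem}\label{thm:A}
{\sl For every admissible scaling with $np_n\to\infty$,
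\begin{equation}\label{eq:A}
\log Q_n=-(1+o(1))(\lambda_n+\tau_n).
\end{equation}
Here $\tau_n=o(\lambda_n)$ if $np_n\le n^{1/5}$.

If moreover $\lambda_n\to0$ and $p_n<1$, then $1-Q_n\sim\lambda_n+\tau_n$. In that case, given that $G_n$ is disconnected, whp it has exactly two components, and the smaller is either a single node or a group of nodes with one common ring whose keys no other node holds.}
\end{theorem}

Under the scaling $p_n\sim c\log n/n$ of \cite{Yagan}, with no further condition, this gives
\[
Q_n=\exp\big(-n^{1-c+o(1)}\big)\quad(0<c<1),\qquad\quad 1-Q_n\sim n(1-p_n)^{n-1}\quad(c>1).
\]
If $np_n-\log n\to w\in\mathbb{R}$, it gives $Q_n\to\exp(-e^{-w})$.

\subsection{Bounded mean degree}

Given $K\ge2$, $\alpha^\star\in(0,1]$ and $d^\star>0$, put $\mu=d^\star/(\alpha^\star K)$. For $x>0$ and $0\le z<1$ let
\[
F(x,z)=\sum_{m\ge0}\frac{x^m}{m!}\,\mathbb{E}\Big[\prod_{S}\big(1-z^{|S|}\big)\Big],
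\]
where $S$ runs over the components of $\mathbb{G}(m;\alpha^\star)$, and let
\begin{equation}\label{eq:Psi}
\Psi(x,z)=\frac K\mu\log F(x,z)-K\log\frac{ex}{\mu}-(K-1)\log\big(1-z^{K/(K-1)}\big).
\end{equation}

\begin{theorem}\label{thm:B}
{\sl Consider an admissible scaling. If $np_n\to0$, then
\begin{equation}\label{eq:B0}
\log Q_n\sim n\log(np_n).
\end{equation}
If $np_n\to d^\star\in(0,\infty)$ and $\alpha_n/K_n\to0$, then
\begin{equation}\label{eq:B1}
n^{-1}\log Q_n\to\log(1-e^{-d^\star}).
\end{equation}
If $np_n\to d^\star\in(0,\infty)$, $K_n=K$ and $\alpha_n\to\alpha^\star>0$, then
\begin{equation}\label{eq:B2}
n^{-1}\log Q_n\to\min_{x>0,\ 0\le z<1}\Psi(x,z).
\end{equation}}
\end{theorem}

Every subsequence of an admissible scaling has a further subsequence covered by one of the two theorems. The excluded case $K=1$ reduces to the ER graph, since there $Q_n=P^{1-n}\,\bP{\mathbb{G}(n;\alpha)\text{ is connected}}$. When $Q_n\to0$ our results determine $\log Q_n$, and we do not obtain a prefactor like Stepanov's.

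\section{Numerical examples}\label{sec:num}

Keep $K\ge2$, $P\ge2K$ and $\alpha$ fixed. By Theorem \ref{thm:A},
\[
(1-Q_n)^{1/n}\to\max\{1-p,\ q+1/M\}.
\]
Better channels therefore stop improving the exponent at $\alpha=1-1/(M\beta)$. For $K=2$ and $P=4$ this value is $4/5$. Below it $1-Q_n\sim n(1-5\alpha/6)^{n-1}$, and above it $1-Q_n\sim3^{1-n}$.

Next take $K=2$, $\alpha^\star=1$ and $d^\star=2$ in (\ref{eq:B2}). Then $\mu=1$ and $F(x,z)=1+e^x-e^{xz}$, and one finds $\Psi(1.3,0.5)<-0.21$. The ER rate is $\log(1-e^{-2})>-0.15$. So this network is exponentially less likely to be connected than the ER graph with the same link probability.

\section{Preliminaries}\label{sec:prelim}

From now on $K\ge2$. We use the elementary bounds
\begin{equation}\label{eq:beta}
\max\{K/P,\ 1-e^{-K^2/P}\}\le\beta\le K^2/P .
\end{equation}
If $P\ge2K$, then $Mq\ge1$ and $M\beta\ge1+K(P-K)\ge5$. For $a,b\ge0$ we have
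\begin{equation}\label{eq:binom}
\sum_{r\ge1}\binom nra^{r-1}b^{n-r}\le n(a+b)^{n-1}.
\end{equation}

Let $A$ be a set of nodes with given rings, and let $Y$ be the ring of a \emph{fresh} node, one whose ring and channels are not yet revealed. For a set $y$ of keys put
\[
u_A(y)=\eps^{|\{i\in A:\,X_i\cap y\ne\emptyset\}|},\qquad u(A)=\bE{u_A(Y)},\qquad h(A)=1-u(A).
\]
Thus $h(A)$ is the probability that a fresh node has a neighbor in $A$, and $p\le h(A)\le|A|p$ for $A\neq\emptyset$. The \emph{gain} of $y$ is
\[
g_A(y)=\alpha\,\bE{u_A(Y)\1{Y\cap y\ne\emptyset}} .
\]
It increases with $y$, and adding a node with ring $y$ to $A$ raises $h$ by exactly $g_A(y)$.

A set $S$ is \emph{closed} if no edge leaves it. Given the rings and channels inside $S$, it is closed in $G_n$ with probability $u(S)^{n-|S|}$. For $1\le r=|S|\le n/2$,
\begin{equation}\label{eq:closed}
u(S)^{n-r}\le(1-p)^{n-r}e^{-n(h(S)-p)/2}.
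\end{equation}

\begin{lemma}\label{lem:sub}
{\sl Let $1\le k\le K$, let $Z_k$ be a uniform $k$-subset of $[P]$, and let $p_k=g_\emptyset(Z_k)$, which is a constant. Then $\bE{1-u_A(Z_k)}\ge kh(A)/K$ and $p_k\ge kp/K$. Moreover $\bE{g_A(Z_k)}=u(A)p_k$, and
\[
\bP{g_A(Z_k)<p_k/2}\le2h(A),\qquad \bP{g_A(Z_k)\ge u(A)p_k/2}\ge u(A)/2 .
\]}
\end{lemma}

\myproof
Take $Z_k$ to be a random subset of the ring of a fresh node. If the node has a neighbor in $A$, fix a key shared with that neighbor. This key lies in $Z_k$ with probability $k/K$. This proves the first bound, and $|A|=1$ gives the second. The formula for the mean follows by averaging over $Z_k$ first. Since $0\le g_A(Z_k)\le p_k$, the last two bounds follow from Markov's inequality for $p_k-g_A(Z_k)$.
\myendpf

A uniform ring can be made to contain independent uniform subsets whose sizes sum to at most $K$: take their union and complete it at random.

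\begin{lemma}\label{lem:fresh}
{\sl A fresh node with ring $Y$ satisfies the following.

(a) For disjoint $A$ and $B$, it has neighbors in both with probability at least $h(A)h(B)/6$.

(b) If $h(A)\le1/4$, then with probability at least $h(A)/6$ it has a neighbor in $A$ and $g_A(Y)\ge p/4$.

(c) $\bP{g_A(Y)<p/6}\le4h(A)^2$.}
\end{lemma}

\myproof
Let $Y$ contain independent sets $Z$ and $Z'$ of sizes $\lfloor K/2\rfloor\ge K/3$ and $\lceil K/2\rceil\ge K/2$. The probability in (a) is at least $\bE{1-u_A(Z)}\bE{1-u_B(Z')}$. The one in (b) is at least $\bE{1-u_A(Z)}\bP{g_A(Z')\ge p/4}$. In (c), both $Z$ and $Z'$ must have gain below $p/6$. Now apply Lemma \ref{lem:sub}.
\myendpf

\begin{lemma}\label{lem:tree}
{\sl For $2\le r\le n$ and $s\ge0$,
\[
\binom nr\bE{\1{G_r\text{ is connected}}e^{-s(h([r])-p)}}\le\frac{en}{r^2}\Big(ed\,\min\{1,\ e^{-sp/4}+2rp\}\Big)^{r-1}.
\]}
\end{lemma}

\myproof
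We first show that a ring $X$, uniform among those meeting a given ring $y$, can be made to contain a copy of $Z_{K-1}$. Put $J=|X\cap y|$ and $J'=|Z_{K-1}\cap y|$. Clearly $J'\le_{st}J$. Also, $J$ is dominated by the size-biased version of $|Y\cap y|$. That is the law of $|Y\cap y|$ given that $Y$ contains a fixed key of $y$, and it is dominated by $1+J'$. The quantile coupling thus gives $J'\le J\le J'+1$. So $X$ has at least as many keys as $Z_{K-1}$ both inside and outside $y$, and by symmetry the two sets can be nested.

Each of the $r^{r-2}$ trees on $[r]$ lies in $G_r$ with probability $p^{r-1}$. Condition on this for one tree, and reveal the rings starting from a root. Each later ring is uniform among those meeting the ring of its parent. By the first paragraph and Lemma \ref{lem:sub}, its gain over the earlier nodes is below $p/4$ with conditional probability at most $2rp$. These gains sum to $h([r])-p$. Sum over the trees and use $\binom nr\le(en/r)^r$.
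\myendpf

\begin{lemma}\label{lem:size}
{\sl Let $0<v<1$.

(a) $\bP{G_n\text{ is connected},\ u([n])\ge v}\le C(1-v)^{n-2}\sqrt{1+nv}$, with $C$ absolute.

(b) Let $\mathcal{P}$ be a graph property. Suppose that with probability $\pi>0$ the graph $G_N$ has a closed set $S$ that induces a graph in $\mathcal{P}$ and satisfies $u(S)\le v$. Then $\bP{G_m\in\mathcal{P},\ u([m])\le v}\ge\pi(1-v)^m$ for some $m\le N$.}
\end{lemma}

\myproof
(a) The integer $j=\lfloor nv/(1-v)\rfloor$ is a mode of $\mathrm{Bin}(n+j,v)$, whose variance is at most $j+1$. By Chebyshev's inequality, $\binom{n+j}jv^j(1-v)^n\ge c/\sqrt{j+1}$. The graph $G_{n+j}$ has at most $(n+j)/n\le1/(1-v)$ components of size $n$. Their expected number is at least $\binom{n+j}jv^j$ times the probability in question, and the bound follows.

(b) We have $\pi\le\sum_m\binom Nmv^{N-m}\bP{G_m\in\mathcal{P},\ u([m])\le v}$, while $\sum_m\binom Nmv^{N-m}(1-v)^m=1$.
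\myendpf

\begin{lemma}\label{lem:u}
{\sl Let $n_k$ nodes of $[n]$ hold key $k$, and put $s=P^{-1}\sum_k\eps^{n_k}$. Then $u([n])\ge\eps^{n\beta}$ and $u([n])\ge(s-K/P)_+^K$.}
\end{lemma}

\myproof
The first bound is Jensen's inequality. For the second, note that $u_{[n]}(Y)\ge\prod_{k\in Y}\eps^{n_k}$ and draw the keys of $Y$ one at a time. Each factor has conditional mean at least $(Ps-K)_+/P$.
\myendpf

\section{A proof of Theorem \ref{thm:A} (Outline)}\label{sec:outline}

A \emph{twin set} is a set of at least two nodes that all have the same ring. Call a component \emph{simple} if it is a single node, or a twin set of size less than $n/2$ that shares no key with any other node. Let $\mathcal{S}$ be the event that $G_n$ has exactly two components, one of them simple. Put $\Lambda=\lambda+\tau$.

\begin{proposition}\label{prop:sparse}
{\sl If $d\to\infty$ and $d\le n^{1/5}$, then $\tau=o(\lambda)$ and $\log Q_n\sim-\lambda$. If also $\lambda\to0$, then $1-Q_n\sim\bP{\mathcal{S}}\sim\lambda$.}
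\end{proposition}

\begin{proposition}\label{prop:dense}
{\sl If $d>n^{1/5}$ and $p<1$, then $\Lambda\to0$ and $1-Q_n\sim\bP{\mathcal{S}}\sim\Lambda$.}
\end{proposition}

If $p=1$, both sides of (\ref{eq:A}) vanish. So the two propositions imply Theorem \ref{thm:A}.

\section{A proof of Proposition \ref{prop:sparse}}\label{sec:sparse}

Here $np^2\to0$, so $\lambda\sim ne^{-d}$. To bound $\tau$ we may assume $P\ge2K$. If $\alpha\le1/2$, then $q+1/M\le1-p-0.3\beta$, and (\ref{eq:binom}) gives $\tau\le\lambda e^{-0.3(n-1)\beta}=o(\lambda)$. If $\alpha>1/2$, then $1/M\le(K/P)^2\le\beta^2=o(1/n)$, and $\tau\le\lambda\sum_{r\ge2}(n/(Mq))^{r-1}=o(\lambda)$.

\subsection{Components other than isolated nodes}

Put $R=\lfloor n/d^4\rfloor$. Then $R\ge n^{1/5}-1\ge d-1$ and $Rp\le d^{-3}$.

\begin{lemma}\label{lem:comp}
{\sl In $G_n$, and also in $G_{n+1}$, the expected number of nodes in components of size $2,\dots,R$ is $o(\lambda)$. The probability that two components have size at least $R$ is $o(e^{-d})$.}
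\end{lemma}

\myproof
We treat $G_n$; the proof for $G_{n+1}$ is the same. By (\ref{eq:closed}) and Lemma \ref{lem:tree} with $s=n/2$, the expectation is at most
\[
e\lambda\sum_{r\ge2}\Big(\frac{ed\,(e^{-d/8}+2d^{-3})}{1-p}\Big)^{r-1}=o(\lambda).
\]

Put $h_0=Rp/8$. Use Lemma \ref{lem:tree} with $e^{-sp/4}=2Rp$ and Markov's inequality. The expected number of connected $R$-sets with $h<h_0$ is at most $en(ed\sqrt{8Rp})^{R-1}=e^{-\omega(R)}$.

Now fix disjoint $R$-sets $A$ and $B$, and reveal their rings and inner channels. Suppose that both are connected and have $h\ge h_0$. Divide the other nodes into nine groups of at least $n/10$ nodes. Go through one group, and add a node to $A$ if it has a neighbor in the current $A$ and gain at least $p/4$. Let $h_1\ge h_0$ be the value of $h(A)$ at the start. By Lemma \ref{lem:fresh}(b), each node is added with conditional probability at least $h_1/6$ as long as $h(A)\le1/4$. By the Chernoff bound we end with $h(A)\ge\min\{1/4,dh_1/480\}$, except with probability $e^{-nh_0/480}$.

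As $d^4h_0\to\infty$, four groups bring $h(A)$ to at least $1/4$, and four more do the same for $B$. By Lemma \ref{lem:fresh}(a), each node of the ninth group then joins the two sets with probability at least $1/96$. So $A$ and $B$ lie in different components with conditional probability at most $9e^{-cRd}$.

By Lemma \ref{lem:tree} with $s=0$, the expected number of pairs of disjoint connected $R$-sets is at most $(en)^2(ed)^{2R}$. The total probability is therefore $e^{-\omega(R)}=o(e^{-d})$.
\myendpf

\subsection{The case of bounded $\lambda$}

Let $I$ be the number of isolated nodes, and fix $k\ge2$. Its $k$th factorial moment is
\[
\bE{(I)_k}=(n)_k\,\bE{\1{G_k\text{ has no edge}}u([k])^{n-k}}.
\]
This is at least $(n)_k(1-k^2p)(1-kp)^{n}\sim\lambda^k$, and at most $(1+o(1))n^k\bE{e^{-nh([k])}}$.

For $|A|<k$ the variable $p-g_A(Y)$ lies in $[0,p]$ and has mean $ph(A)\le kp^2$. By Lemma \ref{lem:fresh}(c) it exceeds $5p/6$ with probability at most $4k^2p^2$. Convexity of the exponential on $[0,5p/6]$ gives
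\[
n\,\bE{e^{-ng_A(Y)}}\le ne^{-d}\big(1+2kpe^{5d/6}+4k^2p^2e^d\big)=\lambda+o(1).
\]
Adding the $k$ nodes one at a time, we get $\bE{(I)_k}\le(1+o(1))\lambda(\lambda+o(1))^{k-1}$.

If $\lambda\to0$, then $\bE{(I)_2}=o(\lambda)$, so $\bP{I\ge1}\sim\bP{I=1}\sim\lambda$. If $\lambda$ has a positive finite limit, the method of moments gives $\bP{I=0}=e^{-\lambda}+o(1)$. In both cases Lemma \ref{lem:comp} completes the proof.

\subsection{The case $\lambda\to\infty$}

Now $d=O(\log n)$. Fix $\delta\in(0,1/2)$.

For the lower bound let $V$ be a largest component of $G_n$. By Lemma \ref{lem:comp}, $|V|\ge R$ whp. Suppose that $|V|\ge R$ and that node $n+1$ has no neighbor in $V$. Then in $G_{n+1}$ either this node lies in a component of size less than $R$, or two components have size at least $R$. By Lemma \ref{lem:comp},
\[
\bE{u(V)\1{|V|\ge R}}\le(1+o(1))e^{-d}.
\]
So $u(V)\le v:=(1+\delta)e^{-d}$ with probability at least $\delta/3$. Lemma \ref{lem:size}(b) gives an $m\le n$ such that $G_m$ is connected and $u([m])\le v$ with probability at least $(\delta/3)(1-v)^m$. The other nodes then attach to $[m]$ independently, each with probability at least $1-v$. Hence
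\[
Q_n\ge(\delta/3)(1-v)^n=e^{-(1+\delta+o(1))\lambda}.
\]

For the upper bound it suffices, by Lemma \ref{lem:size}(a), to show that
\begin{equation}\label{eq:tail}
\bP{u([n])<(1-2\delta)e^{-d}}\le e^{-\omega(\lambda)}.
\end{equation}
If $\alpha\le d^{-2}$, then $u([n])\ge\eps^{n\beta}=e^{-d+o(1)}$ always. Otherwise $\beta\le d^3/n$, and (\ref{eq:beta}) gives $n\alpha K^2/P=d+o(1)$. The variable $s$ of Lemma \ref{lem:u} has mean $\bar s=(1-\alpha K/P)^n$, so $\bar s^K\sim e^{-d}$. As $K\ge2$,
\[
P\bar s/K^2\ge cne^{-d/2}/d^3=\omega(\lambda).
\]
The indicators of the keys in one ring are negatively associated. This property passes to independent unions and to decreasing functions of disjoint sets of variables, and it implies the Chernoff bounds \cite{DR}. Applied to the variables $\eps^{n_k}\in[0,1]$, this gives
\[
\bP{s\le(1-\delta/K)\bar s}\le\exp\big(-\delta^2P\bar s/(2K^2)\big)=e^{-\omega(\lambda)}.
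\]
Outside this event Lemma \ref{lem:u} gives $u([n])\ge\bar s^K(1-\delta-K^2/(P\bar s))$. This proves (\ref{eq:tail}). Finally let $\delta\downarrow0$.
\myendpf

\section{A proof of Proposition \ref{prop:dense}}\label{sec:dense}

Put $H=\lceil\log^2n\rceil$ and $\rho=q+1/M$. When $P\ge2K$ we have
\begin{equation}\label{eq:rho}
2\Lambda\ge M(\rho^n-q^n)\ge\rho^{n-1},\qquad \tau\le n\rho^{n-1}\le n(1-4\beta/5)^{n-1}.
\end{equation}
In particular $\Lambda\to0$. Let $N_1$ be the number of simple components. Let $N_2$ be the number of closed sets of size between $2$ and $n/2$ that are not simple components. We will show that
\begin{equation}\label{eq:N}
\bE{N_1}\sim\Lambda,\qquad\bE{N_2}=o(\Lambda).
\end{equation}

We first deduce the proposition. Let $G_n$ have $k$ components. If $k\ge4$, join the smallest component with any other one except the two largest. This shows $N_2\ge k-3\ge k/4$.

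If $k=3$ and $N_2=0$, the two smallest components together have more than $n/2$ nodes. Then all three are simple and at most one is a single node, so the rings take exactly three values, pairwise disjoint. Call this last event $\mathcal{E}$. It requires $P\ge3K$, hence $Mq\ge6$, and
\[
\bP{\mathcal{E}}\le M(Mq)^2(3/M)^n=3^n(Mq)^{3-n}q^{n-1}=o(\lambda).
\]
We have shown that $\1{\mathcal{S}}\le N_1\le\1{\mathcal{S}}+4N_2+3\cdot\1{\mathcal{E}}$. Also, a disconnected graph outside $\mathcal{S}\cup\mathcal{E}$ has $N_2\ge1$. So (\ref{eq:N}) implies the proposition.

If $P<2K$, then $G_n$ is an ER graph and $\bE{N_1}=\lambda$. Moreover
\[
\bE{N_2}=\sum_{2\le r\le n/2}\binom nr\eps^{r(n-r)}\le\lambda\sum_{r\ge2}(n\eps^{n/2-1})^{r-1}=o(\lambda).
\]
From now on $P\ge2K$. We treat twin sets first, and then show that all other sets contribute $o(\Lambda)$ to $\bE{N_2}$.

\subsection{Twin sets}

Put $u_r=q+\beta\eps^r$, so that $u_1=1-p$, and let
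\[
w(r)=\binom nrM^{1-r}u_r^{n-r},\qquad w_0(r)=\binom nrM^{1-r}q^{n-r},\qquad c_r=\bP{\mathbb{G}(r;\alpha)\text{ is connected}}.
\]
The expected number of closed twin sets of size $r$ is $w(r)$. For $2\le r<n/2$, the expected number of simple components of size $r$ is $c_rw_0(r)$.

We have $w_0(r)=M\rho^n\bP{\mathrm{Bin}(n,\pi)=r}$ with $\pi=1/(1+Mq)$. If $P=2K$, then $\pi=1/2$. Otherwise $\pi\le1/4$, and
\[
\bP{\mathrm{Bin}(n,\pi)\ge n/2}\le(4\pi(1-\pi))^{n/2}=o(\pi^2),\qquad \bP{\mathrm{Bin}(n,\pi)\ge2}\ge\pi^2 .
\]
In both cases the sums of $w_0(r)$ over $2\le r<n/2$ and over $2\le r\le n/2$ are asymptotic to $\tau$. It remains to show that
\begin{equation}\label{eq:twin}
\sum_{2\le r\le n/2}\big(w(r)-c_rw_0(r)\big)=o(\Lambda).
\end{equation}
Since $Mu_r\ge1$,
\begin{equation}\label{eq:w}
w(r)\le\frac\lambda n\binom nr\Big(\frac{u_r}{u_1}\Big)^{n-1},\qquad u_1-u_r=\beta\eps(1-\eps^{r-1}).
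\end{equation}

\emph{Suppose $\alpha\le1/2$.} For $r-1\le3/\alpha$ we have $u_1-u_r\ge(r-1)p/8$, so $w(r)\le\lambda(ne^{-(n-1)p/8})^{r-1}$. These terms sum to $o(\lambda)$. For larger $r$ we have $u_r\le u_1-2\beta/5$. By (\ref{eq:binom}) these terms sum to at most $n(u_1-\beta/5)^{n-1}=o(\lambda)$.

\emph{Suppose $\alpha>1/2$ and $r\ge H$.} The cut bound $1-c_r\le\sum_{j\ge1}(r\eps^{r/2})^j$ shows that $c_r\to1$ uniformly. If $\beta\eps^r\le q/n^2$, then $w(r)\le e^{1/n}w_0(r)$, and such terms contribute $o(\tau)$ to (\ref{eq:twin}). Otherwise $u_r\le2n^2\beta\eps^r\le u_1/4$, and by (\ref{eq:w}) such terms contribute at most $2^n4^{1-n}\lambda$.

\emph{Suppose $\alpha>1/2$ and $r<H$.} Put $T=n(1-u_2/u_1)=d\eps/(1-p)$. If $T\ge n^{1/20}$, these terms contribute at most $\lambda n^He^{-T/2}=o(\lambda)$. Otherwise $\eps\le n^{-3/20}(1-p)$. Then $c_r\to1$ uniformly in $r\geq 2$, and $1-p=\eps+\alpha q$ gives $q\ge(1-p)/2$. Hence
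\[
0\le\log\frac{w(r)}{w_0(r)}\le\frac{n\beta\eps^2}q\le4T\eps\to0,
\]
and the contribution is $o(\tau)$. This proves (\ref{eq:twin}).

\subsection{Other sets, when $p\to1$}

We begin with a bound valid for all $p$. Put $\kappa=1-K/(P-K)$. If $|X_2\setminus X_1|=j\ge1$, then
\[
g_{\{1\}}(X_2)=\eps p+\alpha^2\bP{Y\cap X_1=\emptyset,\ Y\cap X_2\ne\emptyset}\ge\eps p+\alpha^2q(1-\kappa^j).
\]
As $1-p=\eps+\alpha q$, a set $S$ containing two such rings satisfies
\begin{equation}\label{eq:pair}
\frac{u(S)}{1-p}\le1-\min\{p,\alpha(1-\kappa^j)\}\le1-\frac{\alpha K}P .
\end{equation}

Now let $p\to1$ and $2\le r\le n/2$. Node $n$ has no neighbor in $[r]$ with probability $(1-p)^r$. Condition on this and on $X_n$. Then $X_1,\dots,X_r$ are i.i.d., and their law is a mixture of the uniform law and the uniform law on rings avoiding $X_n$. Write $\tilde{\mathbb{E}}$ for the resulting expectation. The expected number of closed $r$-sets that are not twin sets equals
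\begin{equation}\label{eq:tilt}
\frac\lambda n\binom nr\tilde{\mathbb{E}}\Big[\1{[r]\text{ is not a twin set}}\Big(\frac{u([r])}{1-p}\Big)^{n-r-1}\Big].
\end{equation}

Call $X_i$ \emph{far} if $\kappa^{|X_i\setminus X_1|}\le1/10$. If some ring is far, the ratio in (\ref{eq:tilt}) is at most $1/5$ for large $n$. These configurations contribute at most $2^n5^{1-n/2}\lambda=o(\lambda)$ in total. This covers everything unless $\kappa>1/10$, which we now assume.

Then $q\ge\kappa^K\ge e^{-3K^2/(P-K)}$. Since $q\to0$, we get $P=o(K^2)$ and $K\to\infty$. A ring that is not far has at most $J=\lfloor3P/K\rfloor=o(K)$ keys outside $X_1$. Under the mixture, any $i$ given keys all lie in a ring with probability at most $(1-\kappa)^i$. So, given $X_1$, a ring is not far with probability at most
\[
\binom KJ0.9^{K-J}\le a:=e^{-K/10}.
\]
By (\ref{eq:pair}) the ratio in (\ref{eq:tilt}) is at most $b:=1-2/K$. The remaining contribution is therefore at most
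\[
\frac\lambda n\sum_{r\ge2}\binom nra^{r-1}b^{n-r-1}\le\frac{\lambda na}{b}(a+b)^{n-2}\le2\lambda nae^{-(n-2)/K}=O(\lambda Ka)=o(\lambda).
\]

\subsection{Other sets, when $p$ is bounded away from one}

Let $1-p\ge\eta$ for a constant $\eta>0$, and put $u_*=\eta^2/8$. Sets of size at most $n/2$ with $u(S)<u_*$ contribute at most $2^nu_*^{n/2}=(\eta/\sqrt2)^n=o(\lambda)$. We consider only sets with $u(S)\ge u_*$.

\emph{Large rings: $K\ge H$.} A ring contains $H$ independent subsets of size $\lfloor K/H\rfloor\ge K/(2H)$. Suppose $u(A)\ge u_*$. By Lemma \ref{lem:sub}, the gain of the ring is below $u_*p/(4H)$ with probability at most $(1-u_*/2)^H$. Hence
\[
\bE{e^{-ng_A(Y)/2}}\le\gamma:=(1-u_*/2)^H+e^{-u_*d/(8H)}=o(1/n).
\]
Reveal the rings of $S$ one at a time and use (\ref{eq:closed}). The contribution is at most $\lambda\sum_{r\ge2}(n\gamma/\eta)^{r-1}=o(\lambda)$.

\emph{Small rings: $K<H$.} By (\ref{eq:beta}), for large $n$ we have $P\le n$ and
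\[
D:=\frac{n\alpha}{4HP}\ge\frac d{4H^3}\ge n^{1/6}.
\]
By (\ref{eq:pair}), the sets of size $r\le H^5$ that are not twin sets contribute at most $\lambda\sum_{r\le H^5}(n/\eta)^re^{-D}=o(\lambda)$. So let $H^5<r=|S|\le n/2$.

Call a key \emph{heavy} if at least $H/\alpha$ nodes of $S$ hold it, and \emph{light} otherwise. Let there be $a$ heavy keys, and let $t$ nodes of $S$ hold some light key. Put
\[
m_a=\frac1M\binom aK,\qquad q_a=\frac1M\binom{P-a}K .
\]
If $Y$ contains a heavy key, then $u_S(Y)\le e^{-H}$. Otherwise pick a random key of $Y$. It is uniform among the light keys, and if $\ell$ nodes of $S$ hold it, then $u_S(Y)\le e^{-\alpha\ell}\le1-\alpha\ell/(2H)$. The mean of $\ell$ is at least $t/P$. Therefore
\[
u(S)\le e^{-H}+q_ae^{-\alpha t/(2HP)}.
\]
Since $u(S)\ge u_*$ and $ne^{-H}\to0$, we get $q_a\ge u_*/2$ and $u(S)^{n-r}\le2q_a^{n-r}e^{-Dt}$. In particular $a\le P-K$.

Choose the heavy keys, the $t$ nodes, and the $s=r-t$ nodes all of whose keys are heavy. The pair $(a,t)$ contributes at most
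\begin{equation}\label{eq:at}
2P^an^te^{-Dt}\sum_{s\le n/2}\binom nsm_a^sq_a^{n-s-t}\le2P^ae^{-Dt/2}\Phi_a^n,
\end{equation}
where $\Phi_a=m_a+q_a$ for $a\le P/2$ and $\Phi_a=2\sqrt{m_aq_a}$ for $a>P/2$. In the second case we used $m_a\ge q_a$ and $s\le n/2$.

If $a<K$, then $t=r>H^5$. These terms sum to at most $4P^Ke^{-dH^2/8}$, which is $o(\lambda)$ because $\lambda\ge e^{-d/\eta}$.

If $a=K$, then $\Phi_a=\rho$, and $t\ge1$ because $S$ is not a twin set. These terms sum to at most $4P^Ke^{-D/2}\rho^n$, which is $o(\Lambda)$ by (\ref{eq:rho}).

For $K<a\le P-K$ we claim that, with an absolute constant $c>0$,
\begin{equation}\label{eq:Phi}
\Phi_a\le\rho\,\big(1-c(a-K)/P\big).
\end{equation}
As $n/P\ge D$, these terms then sum to at most $4\rho^nP^K\sum_{j\ge1}(Pe^{-cD})^j=o(\Lambda)$, and (\ref{eq:N}) follows.

It remains to prove (\ref{eq:Phi}). The range is empty if $P=2K$. If $P=2K+1$, then $a=K+1$ and $\Phi_a/\rho=2\sqrt{K+1}/(K+2)\le\sqrt3/2$. Otherwise put $b=\lfloor P/2\rfloor=K+i$, with $i\ge1$. The sequence $m_a+q_a$ is convex, and it is strictly decreasing on $K\le a\le b$. Also
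\[
\frac{q}{q_b}\ge\Big(1+\frac K{2i+1}\Big)^i\ge1+\frac K3 .
\]
So $\Phi_b\le2q_b\le6\rho/7$ when $K\ge4$. For $K=2,3$ the ratio $\Phi_b/\rho$ is less than one and tends to $2^{1-K}$ as $P\to\infty$. Hence $\Phi_b\le(1-c)\rho$ in all cases, and convexity gives (\ref{eq:Phi}) for $a\le b$. For $a>b$, log-concavity of $a\mapsto\binom aK$ gives $m_aq_a\le m_bq_b$, so $\Phi_a\le\Phi_b$.
\myendpf

\section{A proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Establishing (\ref{eq:B0})}

Counting spanning trees gives $Q_n\le n^{n-2}p^{n-1}\le d^{n-1}$. For the lower bound, ask that each node $i+1$ have a neighbor in $[i]$ and gain at least $p/4$. Along the way $ip/4\le h([i])\le d\le1/4$. So Lemma \ref{lem:fresh}(b) gives
\[
Q_n\ge\prod_{i=1}^{n-1}\frac{ip}{24}\ge\Big(\frac d{24e}\Big)^{n-1}.
\]
As $d\to0$, the two bounds prove (\ref{eq:B0}).
\myendpf

\subsection{Merging a few components}

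From now on $d\to d^\star\in(0,\infty)$. Both remaining lower bounds use the following lemma.

\begin{lemma}\label{lem:patch}
{\sl Fix $h_0>0$ and $\psi\in\mathbb{R}$. Suppose that for every small $\delta>0$ and all large $n$ there is an $m\in[(1-3\delta)n,(1-\delta)n]$ with
\[
\bP{G_m\text{ has at most $\delta n$ components},\ h([m])\ge h_0}\ge e^{n(\psi-o_\delta(1))}.
\]
Then $\liminf n^{-1}\log Q_n\ge\psi$.}
\end{lemma}

\myproof
For $kp\le1$ put $\pi_k=\prod_{i=2}^k\big((ip)^2/24\big)$. This decreases in $k$ and is at least $(kp/14)^{2k}$. We claim that any configuration with $k$ components becomes connected after at most $k-1$ fresh nodes, with probability at least $\pi_k$.

This is clear for $k=1$. For $k\geq2$, let the first fresh node have neighbors in $J$ components. Lemma \ref{lem:fresh}(a) gives $\mathbb{E}\binom J2\ge\binom k2p^2/6\ge(kp)^2/24$. For $j\ge2$ we have $\pi_{k-j+1}\ge24^{j-2}\pi_{k-1}\ge\binom j2\pi_{k-1}$. By induction the probability of success is at least $\pi_{k-1}\mathbb{E}\binom J2\ge\pi_k$.

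Once the graph is connected, each remaining node attaches to $[m]$ with probability at least $h_0$. Passing from $G_m$ to a connected $G_n$ thus costs a factor no smaller than $\pi_{\lfloor\delta n\rfloor}h_0^{3\delta n}=e^{-n\,o_\delta(1)}$.
\myendpf

\subsection{Establishing (\ref{eq:B1})}

We may assume that $\alpha\to0$, or else that $K\to\infty$ and $\alpha$ is bounded away from zero. In the first case Lemma \ref{lem:u} gives $u([n])\ge\eps^{n\beta}\to e^{-d^\star}$. In the second, $n\alpha K^2/P\to d^\star$ and $s\ge1-\alpha nK/P$, so
\[
u([n])\ge\big(1-(\alpha n+1)K/P\big)^K\to e^{-d^\star}.
\]
The upper bound now follows from Lemma \ref{lem:size}(a).

For the lower bound put $d'=(1-2\delta)d^\star$, $\zeta=1-e^{-d'}$ and $N=\lfloor d'/(\zeta p)\rfloor$. A branching process with $\mathrm{Poisson}(d'/\zeta)$ offspring survives with probability $\zeta$, and $\zeta N\sim(1-2\delta)n$.

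Explore a component of $G_N$ by breadth-first search, revealing a ring only when its node is processed. Suppose a node with ring $X$ is processed after the set $A$. Each undiscovered node is then found independently with probability $g_A(X)/u(A)$. We claim that $g_A(X)/p\to1$ in probability during any bounded number of steps.

If $\alpha\to0$, this follows from $\eps^{|A|}p\le g_A(X)\le p$. If $K\to\infty$, use induction. Given the past, the density of $X$ with respect to the uniform law on rings meeting its parent's ring is at most $p/g$, where $g$ was the gain of the parent. Under that uniform law, the coupling in Lemma \ref{lem:tree} together with Lemma \ref{lem:sub} gives
\[
\bE{p-g_A(X)}\le p-(1-1/K)u(A)p=o(p).
\]
This proves the claim.

The search therefore converges to the branching process. The same holds for a second search, started after the first has ended in a bounded number of steps. Let $V$ be the union of the components of size at least $L$. By Chebyshev's inequality, $|V|/N$ converges in probability to the probability that the branching process has at least $L$ members. For a large constant $L\ge1/\delta$, whp $|V|\in[(1-3\delta)n,(1-\delta)n]$ and $V$ has at most $\delta n$ components.

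If node $N+1$ has no neighbor in $V$ and has degree at most $\ell$, its component in $G_{N+1}$ has at most $1+\ell L$ nodes. Letting $n\to\infty$ and then $\ell\to\infty$, we get $\limsup\bE{u(V)}\le1-\zeta=e^{-d'}$. So $u(V)\le v:=e^{-(1-3\delta)d^\star}$ with probability bounded away from zero. Lemma \ref{lem:size}(b) now verifies the hypothesis of Lemma \ref{lem:patch}, with $\psi=\log(1-e^{-d^\star})$ and $h_0=1-e^{-d^\star/2}$.
\myendpf

\section{Establishing (\ref{eq:B2})}\label{sec:C}

Here $K$ is fixed, and $P\sim Kn/\mu$ by (\ref{eq:beta}). Throughout this section $v=z^{K/(K-1)}$.

\subsection{An auxiliary model}

Give each of $m$ nodes $K$ \emph{slots}, and put an independent uniform key in each slot. Link any two slots with the same key independently with probability $\alpha$. The components of the link graph are the \emph{blocks}. Let $\tilde G_m$ be the graph in which two nodes are adjacent if they own linked slots.

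Let $b_j$ be the number of blocks of size $j$. Given $b=(b_j)$, the partition of the slots into blocks is uniform, and it determines the components of $\tilde G_m$. Write $\mathbb{P}_b$ for its law. Let $B\ge b$ be another vector of block counts, with $\sum_jjB_j=KN$. Under $\mathbb{P}_B$, the expected number of closed sets that have block counts $b$ and a property $\mathcal{P}$ is
\begin{equation}\label{eq:count}
\binom Nm\binom{KN}{Km}^{-1}\prod_j\binom{B_j}{b_j}\cdot\mathbb{P}_b[\mathcal{P}].
\end{equation}
Indeed, choose the nodes and the blocks. Their slots coincide with probability $\binom{KN}{Km}^{-1}$, and the partition induced on them is then uniform.

\subsection{The upper bound}

With probability at least $(1-K^2/P)^n\ge c$, no node of $\tilde G_n$ has a repeated key. Given this event, $\tilde G_n$ stochastically contains $G_n$. Hence $Q_n\le C\,\mathbb{P}[\tilde G_n\text{ is connected}]$.

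Fix $x>0$ and $0<z<1$, and let $b$ be block counts for $n$ nodes. Put $B_j=\lfloor b_j/(1-z^j)\rfloor$. As in Lemma \ref{lem:size}, $B_j-b_j$ is a mode of $\mathrm{Bin}(B_j,z^j)$, so
\[
\binom{B_j}{b_j}z^{j(B_j-b_j)}(1-z^j)^{b_j}\ge\frac1{B_j+1}.
\]
Raise $B_1$ by less than $K$ so that $\sum_jjB_j=KN$ for an integer $N=O(n)$. At most $\sqrt{2Kn}$ of the $b_j$ are nonzero. So, uniformly in $b$,
\[
\prod_j\binom{B_j}{b_j}\ge e^{-o(n)}z^{-K(N-n)}\prod_j(1-z^j)^{-b_j}.
\]
We also have $\binom{KN}{Kn}\le(N+1)^K\binom Nn^K$ and $\binom Nn\le v^{-(N-n)}(1-v)^{-n}$. When $\mathcal{P}$ is connectivity, (\ref{eq:count}) is at most $N$. Since $v^{K-1}=z^K$, we obtain
\[
\mathbb{P}_b[\text{connected}]\le e^{o(n)}(1-v)^{-(K-1)n}\prod_j(1-z^j)^{b_j}.
\]

Let $F_n$ be $F$ with $\alpha_n$ in place of $\alpha^\star$, so that $F_n\to F$ pointwise. The numbers of slots per key are multinomial. Hence $\mathbb{E}\prod_j(1-z^j)^{b_j}$ equals $(Kn)!\,P^{-Kn}$ times the coefficient of $x^{Kn}$ in $F_n(x,z)^P$. This is at most $(Kn)!\,(Px)^{-Kn}F_n(x,z)^P$. Stirling's formula now gives $\limsup n^{-1}\log Q_n\le\Psi(x,z)$. The case $z=0$ follows by continuity.

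\subsection{The minimizer}

Fix an integer $m_0>\max\{\mu,2\}$. For $\Delta\ge m_0$, let $F_\Delta$ be the part of $F$ with $m\le\Delta$, and define $\Psi_\Delta$ from it by (\ref{eq:Psi}). For every $\theta\in[0,1]$,
\[
F\ge F_\Delta\ge\max\{1,\ c(1-z)x^{m_0}\}\ge\big(c(1-z)x^{m_0}\big)^\theta .
\]
Take $\theta$ slightly above $\mu/m_0$ for $x\ge1$, and slightly below it for $x<1$. Since $K/m_0<K-1$ and $1-v\le2(1-z)$, we get
\[
\Psi\ge\Psi_\Delta\ge c\,|\log x|+c\log\frac1{1-z}-C,
\]
with constants independent of $\Delta$. So all these functions attain their minima in one compact set, on which $\Psi_\Delta\to\Psi$ uniformly. It thus suffices to prove $\liminf n^{-1}\log Q_n\ge\min\Psi_\Delta$ for each fixed $\Delta$.

Let $(x,z)$ minimize $\Psi_\Delta$. The term $x(1-z)$ of $F_\Delta$ makes $\partial_z\Psi_\Delta$ negative at $z=0$, so $z>0$. The \emph{type} of a key is the vector $\sigma=(\sigma_j)$ that counts its blocks of each size, and we put $|\sigma|=\sum_jj\sigma_j$. For $|\sigma|\le\Delta$ let
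\[
\xi(\sigma)=\frac{\bP{\mathbb{G}(|\sigma|;\alpha^\star)\text{ has component counts }\sigma}}{|\sigma|!},\qquad
\nu(\sigma)=\frac{\xi(\sigma)x^{|\sigma|}\prod_j(1-z^j)^{\sigma_j}}{F_\Delta(x,z)} .
\]
Then $\nu$ is a probability law. Put $\gamma_j=(K/\mu)\sum_\sigma\nu(\sigma)\sigma_j$, which is positive for $1\le j\le\Delta$. Both partial derivatives of $\Psi_\Delta$ vanish at $(x,z)$, which means that
\begin{equation}\label{eq:stat}
\sum_jj\gamma_j=K,\qquad\sum_j\frac{j\gamma_jz^j}{1-z^j}=\frac{Kv}{1-v}.
\end{equation}

\subsection{The lower bound}

Put $n'=(1-2\delta)n$. Choose $B_j=n'\gamma_j/(1-z^j)+O(1)$ for $j\le\Delta$, and $B_j=0$ for $j>\Delta$, with $\sum_jjB_j=KN$. By (\ref{eq:stat}), $N\sim n'/(1-v)$.

Under $\mathbb{P}_B$, the incidence graph of nodes and blocks is a bipartite configuration model with bounded degrees. A search of bounded depth from one or two random roots meets a vertex twice with probability $O(1/n)$. It therefore converges to independent branching processes. In these, a non-root node has $K-1$ further blocks, and a non-root block has size $j$ with probability
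\[
f_j=\frac{(1-v)j\gamma_j}{K(1-z^j)}.
\]
By (\ref{eq:stat}), $(\sum_jf_jz^{j-1})^{K-1}=(v/z)^{K-1}=z$. Since $f_1>0$, this offspring generating function has at most one fixed point in $[0,1)$. So $z$ is the extinction probability below a non-root node. A root block of size $j$ then lies in a finite tree with probability $z^j$, and a root node with probability $(v/z)^K=v$.

Take a large constant $L\ge2/\delta$, and consider the union of the components with at least $L$ nodes. By Chebyshev's inequality, whp its number $m$ of nodes and its block counts $b$ satisfy $|m-n'|\le\delta n$ and $|b_j-n'\gamma_j|\le\delta n$. There are only $O(n^\Delta)$ such vectors $b$. For one of them, (\ref{eq:count}) is at least $cn^{-\Delta}$, where $\mathcal{P}$ is the property of having at most $\delta n/2$ components. Apply Stirling's formula. The powers of $z$ and $v$ cancel by (\ref{eq:stat}), leaving
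\begin{equation}\label{eq:low1}
n^{-1}\log\mathbb{P}_b[\mathcal{P}]\ge\sum_j\gamma_j\log(1-z^j)-(K-1)\log(1-v)-o_\delta(1).
\end{equation}

Next we realize $b$ by prescribing the number $P_\sigma$ of keys of each type. For types with at least two blocks take $P_\sigma=\lfloor P\nu(\sigma)\rfloor$. Choose the numbers for the one-block types so that the block counts are $b$, and let the remaining keys be unused. The empty type and the one-block types have positive $\nu$-mass. So for small $\delta$ all the numbers are nonnegative, and $P_\sigma=(\nu(\sigma)+O(\delta))P$.

Let $\xi_n$ be $\xi$ with $\alpha_n$ in place of $\alpha^\star$. In $\tilde G_m$ these type counts have probability $(Km)!\,P^{-Km}P!\prod_\sigma\xi_n(\sigma)^{P_\sigma}/P_\sigma!$. Its logarithm divided by $n$ is
\begin{equation}\label{eq:low2}
\frac K\mu\log F_\Delta(x,z)-K\log\frac{ex}\mu-\sum_j\gamma_j\log(1-z^j)-o_\delta(1).
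\end{equation}
Given the type counts, the block partition has law $\mathbb{P}_b$. Add (\ref{eq:low1}) and (\ref{eq:low2}). With probability at least $e^{n(\Psi_\Delta(x,z)-o_\delta(1))}$, the graph $\tilde G_m$ has these type counts and at most $\delta n/2$ components.

Finally we pass to $G_m$. Complete the keys of each node at random to a ring. If exactly one pair of slots of two nodes carries equal keys, let their channel copy that link. Draw all other channels independently. The result has the law of $G_m$. It contains every edge of $\tilde G_m$, except possibly on \emph{double pairs}, the pairs of nodes with two or more such coincidences.

On the event above, each node is in at most $K\Delta$ double pairs. So more than $\delta n/2$ double pairs would include $t=\lceil\delta n/(4K\Delta)\rceil$ disjoint ones. The unconditional probability of $t$ disjoint double pairs is at most $(n^2K^4/P^2)^t/t!=e^{-\omega(n)}$, which is negligible. Outside this event $G_m$ has at most $\delta n$ components.

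A fraction $1-\nu(\emptyset)-O(\delta)$ of the keys is in use, so $h([m])\ge h_0:=\alpha^\star(1-\nu(\emptyset))/2$. Lemma \ref{lem:patch} gives $\liminf n^{-1}\log Q_n\ge\min\Psi_\Delta$. This proves (\ref{eq:B2}) and completes the proof of Theorem \ref{thm:B}.
\myendpf

\end{document}
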